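\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ee}{\mathbf e}
\newcommand{\sfc}{\mathsf c}
\newcommand{\sfs}{\mathsf s}
\newcommand{\hf}{\tfrac12}
\newcommand{\trq}{\operatorname{tr}_q}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Casimir Invariants of the Quantised Orthosymplectic Superalgebra\\
beyond Irreducible Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The Lax operator of $U_q[osp(m|n)]$ yields an infinite family of Casimir invariants, whose eigenvalues on irreducible modules were found by Dancer, Gould and Links. Finite-dimensional modules need not be completely reducible, so the eigenvalues give only part of the action.

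\medskip\noindent For $m>2$, even $n\geq2$ and $q$ not a root of unity, we determine the whole action on every finite-dimensional weight module with integral or spinorial weights. The product formula for the eigenvalues acquires explicit extra factors, each linear in an operator of square zero, and we find all relations among these operators. At atypicality $r$ the largest Jordan block has size exactly $r+1$.

\medskip\noindent The invariants generate the endomorphism algebra of every indecomposable projective module. We also calculate the centre of the category of modules with integral weights, and show that central elements of $U_q[osp(m|n)]$ account for all of it.
\end{abstract}

\section{Introduction}

Hendrik Casimir came upon his operator while studying the quantum mechanics of a spinning rigid body. Within a few years he and van der Waerden had used it to give an algebraic proof that finite-dimensional representations of a semisimple Lie algebra are completely reducible \cite{CW}. For Lie superalgebras that theorem is false. This paper is about how precisely the Casimir invariants record its failure.

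For $U_q[osp(m|n)]$ with $m>2$, Dancer \cite{Dancer} constructed the Lax operator $R$ and its opposite $R^T$, and obtained invariants $C_j$ as quantum supertraces of the powers of $(R^TR-1)/(q-q^{-1})$. The closing theorem of that thesis, published with Gould and Links \cite{DGL}, gives the eigenvalue of $C_j$ on an irreducible module. The centre has since become much better understood. Luo, Wang and Ye proved the Harish-Chandra isomorphism for quantum superalgebras \cite{LWY}, Dai and Zhang obtained generators from invariants of this kind for ordinary quantum groups \cite{DZ}, and Molev, Nurcombe and Ragoucy found new generators for the undeformed orthosymplectic superalgebra \cite{MNR}. These results also describe central elements by their eigenvalues. Non-diagonal actions have been calculated in small cases such as $sl(2|1)$ \cite{TJG}.

A separate line of work concerns the indecomposable modules at $q=1$. Gruson and Serganova found the characters of the projective modules \cite{GS}. Following the general linear case \cite{BS}, Ehrig and Stroppel gave a description of their homomorphisms by dotted arc diagrams \cite{ES}; see also \cite{HNS}. Thus the classical counterparts of the characters and of the abstract algebras $B_D$ in Section 4 are known. Centres of finite arc algebras have been identified with cohomology rings of Springer fibres \cite{Khovanov,ES2}, and those results are the model for Section 6.

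Here we remove irreducibility from the theorem of \cite{Dancer,DGL}. Theorem \ref{main} expresses $C_j$ on a finite-dimensional module in terms of commuting operators $\xi_a$ with $\xi_a^2=0$. At atypicality $r$ any $r+1$ of them have product zero, and Theorem \ref{jordan} shows that the resulting bound $r+1$ for Jordan blocks is attained on every indecomposable projective module. Theorem \ref{centre} shows that the description is complete: the $\xi_a$ obey no other relations, and every natural endomorphism of the modules with integral weights is given, on each module, by a central element. For odd $m$ the $C_j$ alone suffice. To our knowledge these results are new. They hold for every $q$ which is not a root of unity, and the proofs do not pass through $q=1$.

Several ideas are borrowed. The use of cores and translation functors follows \cite{GS}. Generating functions of the form used in Section 2, and their behaviour under tensoring with the vector module, are familiar from BMW algebras \cite{BB,DRV}. Reading relations from the poles of such a function is an idea from categorical representation theory \cite{BSW}, and the last calculation in Section 6 is suggested by modified quantum dimensions \cite{GPT}.

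Section 2 puts the known eigenvalues in product form, and Section 3 studies the effect of tensoring with the vector module. In Section 4 we build all the projective modules, keeping track of the invariants as we go. Section 5 passes to arbitrary modules, and Section 6 calculates the centre.

\section{The Casimir Invariants of $U_q[osp(m|n)]$}

\subsection{Conventions and Known Results}

Throughout, $m>2$ equals $2l$ or $2l+1$, $n=2k\geq2$, and $q\in\C^\times$ is not a root of unity. We fix $\log q$ and write $U=U_q[osp(m|n)]$, with the conventions of \cite{Dancer}. Weights are expanded in an orthogonal basis $\varepsilon_1,\dots,\varepsilon_l,\delta_1,\dots,\delta_k$ with $(\varepsilon_i,\varepsilon_i)=1$ and $(\delta_\mu,\delta_\mu)=-1$. The simple roots are $\delta_\mu-\delta_{\mu+1}$, $\delta_k-\varepsilon_1$, $\varepsilon_i-\varepsilon_{i+1}$, and $\varepsilon_{l-1}+\varepsilon_l$ or $\varepsilon_l$ for even or odd $m$. Let $\Phi_0^+$ and $\Phi_1^+$ be the even and odd positive roots, $\rho$ their graded half-sum, and $W$ the Weyl group of $so(m)\oplus sp(n)$.

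A weight is \emph{integral} if its coordinates are integers, and \emph{spinorial} if it differs from an integral weight by $\hf\sum\varepsilon_i$. These are the weights that occur in finite-dimensional $osp(m|n)$-modules. The parity $[\beta]$ of an integral weight is that of the sum of its $\delta$-coordinates. Let $\F$ be the category of finite-dimensional weight modules with integral weights, graded by this parity. Nothing is lost by fixing the grading, and the spinorial case is settled by Lemma \ref{typical}.

We label a highest weight $\Lambda$ by
\[
\nu=\Lambda+\rho=\sum_i x_i\varepsilon_i+\sum_\mu y_\mu\delta_\mu .
\]
The Verma module is $M_\nu$, its irreducible quotient is $L_\nu$, and a central element $z$ acts on both by a scalar $z(\nu)$. The vector module $V$ has the weights $\gamma=\pm\varepsilon_i,\pm\delta_\mu$, together with $0$ if $m$ is odd. It is self-dual, so the functor $V\otimes-$ is its own adjoint on both sides. Set
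\[
\kappa=m-n-1,\qquad Y=q^\kappa R^TR\in\End V\otimes U,\qquad
\theta(\nu,\gamma)=(\nu,\gamma)+\hf(\gamma,\gamma),\qquad Y_\gamma=q^{2\theta(\nu,\gamma)} .
\]
We use the following four known results.

(K1) By the PBW theorem \cite{Yamane,AAY},
\[
\ch M_\nu=e^{\nu-\rho}\prod_{\alpha\in\Phi_1^+}(1+e^{-\alpha})\Big/\prod_{\alpha\in\Phi_0^+}(1-e^{-\alpha}),
\]
and $V\otimes M_\nu$ has a filtration with quotients $M_{\nu+\gamma}$.

(K2) The operator $Y$ is an invertible module endomorphism of $V\otimes M$, natural in $M$. It preserves the filtration in (K1) and acts on $M_{\nu+\gamma}$ as $Y_\gamma$. This follows from the expression for $\mathcal R^T\mathcal R$ in terms of the ribbon element, $\mathcal R$ being the universal $R$-matrix \cite{LGZ}.

(K3) For a module $N$ in $\F$ put $\trq\Gamma=(\operatorname{str}\otimes\mathrm{id})\bigl((q^{2h_\rho}\otimes1)\Gamma\bigr)$, where $\Gamma\in\End N\otimes U$. If $\Gamma$ commutes with the coproduct action of $U$, then $\trq\Gamma$ is central \cite{ZG}. Taking $\Gamma$ to be the image of $\mathcal R^T\mathcal R$ gives a central element $z_N$, and triangularity of $\mathcal R$ gives
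\[
z_N(\nu)=\sum_\beta(-1)^{[\beta]}\dim N_\beta\;q^{2(\beta,\nu)} .
\]

(K4) The Casimir invariants of \cite{Dancer,DGL} are $C_j=\trq\bigl((q^{-\kappa}Y-1)/(q-q^{-1})\bigr)^j$. Their eigenvalue theorem says that for a polynomial $\varphi$, the element $\trq\varphi(Y)$ has eigenvalue $\sum_\gamma w_\gamma\varphi(Y_\gamma)$, where
\begin{equation}\label{w}
w_\gamma=(-1)^{[\gamma]}q^{\kappa-(\gamma,\gamma)}f(Y_\gamma)\prod_{\beta\neq\gamma}\frac{Y_\gamma-q^{-2(\beta,\beta)}Y_\beta}{Y_\gamma-Y_\beta},
\qquad
f(u)=\begin{cases}\dfrac{u^2-q^2}{u^2-1},&m=2l,\\[3mm]
\dfrac{(u+q)(u-q^{-1})}{u^2-1},&m=2l+1.\end{cases}
\end{equation}
Here $\beta$ runs over the weights of $V$, and $f(Y_\gamma)$ is replaced by $1$ when $\gamma=0$. That calculation involves only the highest weight vector, so it applies to every $\nu$ for which the $Y_\gamma$ are distinct.

\subsection{A Generating Function}

Define series $\cC(u)$, $G(u)$ in $u^{-1}$ and central elements $p_j$ by
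\begin{gather}
\cC(u)=\sum_{j\geq0}\trq(Y^j)u^{-j}=\frac{u^2}{u^2-1}+\frac{q^\kappa f(u)G(u)-q^{-\kappa}}{q-q^{-1}},\label{CG}\\
G(u)=\exp\sum_{j\geq1}(q^j-q^{-j})\,p_j\,\frac{u^{-j}}{j}.\label{Gp}
\end{gather}
We claim that $G(u)$ has eigenvalue $\prod_\gamma(u-q^{-2(\gamma,\gamma)}Y_\gamma)/(u-Y_\gamma)$. It is enough to take $\nu$ in general position. Pairing $\gamma$ with $-\gamma$ shows that the product equals $q^{-2(l-k)}$ at $u=\pm1$ and $q^{-4(l-k)}$ at $u=0$. Substitute it in the right side of \eqref{CG} and divide by $u$. The result vanishes at infinity and has only simple poles. Its residue is $w_\gamma$ at $Y_\gamma$ for $\gamma\neq0$, and zero at $0$ and $-1$. At $1$ the residue is zero for even $m$ and $1=w_0$ for odd $m$. The claim now follows from (K4).

In particular $G(u)$ has constant term $1$, so \eqref{Gp} makes sense. The $p_j$ generate the same algebra as the $C_j$, and $C_1-p_1/(q-q^{-1})$ is a scalar. With
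\[
\sfc_a(j)=q^{2aj}+q^{-2aj},\qquad \sfs_a(j)=q^{2aj}-q^{-2aj},
\]
we obtain $p_j(\nu)=\sum_i\sfc_{x_i}(j)-\sum_\mu\sfc_{y_\mu}(j)$.

When the coordinates of $\nu$ lie in $\hf\Z$, its \emph{core} is the sequence $\chi=(\chi_a)_{a\geq0}$ given by
\[
\chi_a=\#\{i:|x_i|=a\}-\#\{\mu:|y_\mu|=a\}.
\]
Since $q$ is not a root of unity, the eigenvalues of the $C_j$ and the core determine each other. The eigenvalue of $G(u)$ becomes
\begin{equation}\label{Gchi}
G_\chi(u)=\prod_{a\geq0}\left(\frac{(u-q^{2a-1})(u-q^{-2a-1})}{(u-q^{2a+1})(u-q^{-2a+1})}\right)^{\chi_a},
\end{equation}
and we write $\cC_\chi(u)$ for that of $\cC(u)$. Generalised eigenspaces give a decomposition $\F=\bigoplus_\chi\F_\chi$. For integral highest weights the coordinates of $\nu$ lie in $\frac m2+\Z$. The non-negative members of this set are called \emph{positions}.

\section{Setting up the Translation Functors}

\subsection{Characters}

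Let $T_\theta M$ be the generalised eigenspace of $Y$ on $V\otimes M$ with eigenvalue $q^{2\theta}$. These functors are exact, and on $\F$ their sum over $\theta\in\frac{m+1}2+\Z$ is $V\otimes-$.

As usual, the character of $M\in\F$ has a unique expansion $\sum c_\nu\ch M_\nu$, possibly infinite but bounded above. Write $[M]=\sum c_\nu e^\nu$. If $M\in\F_\chi$, only weights $\nu$ of core $\chi$ occur. By exactness and (K2), $[T_\theta M]=T_\theta[M]$, where
\[
T_\theta e^\nu=\sum_{\gamma:\ \theta(\nu,\gamma)=\theta}e^{\nu+\gamma}.
\]
Apart from $\gamma=0$, each term moves some $|x_i|$ from $|\theta-\hf|$ to $|\theta+\hf|$, or moves some $|y_\mu|$ the opposite way. The change in the core therefore depends only on $\theta$, and determines it. So $T_\theta M$ is the component of $V\otimes M$ with one particular core, and it follows that $T_\theta$ and $T_{-\theta}$ are adjoint functors.

The operators $T_\theta$ on formal sums commute with $W$. They are adjoint to $T_{-\theta}$ for the pairing
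\[
\Bigl\langle\sum b_\nu e^\nu,\sum c_\nu e^\nu\Bigr\rangle=\frac1{|W|}\sum b_\nu c_\nu,
\]
in which the first sum must be finite. Put $E_\nu=\sum_{w\in W}\sgn(w)e^{w\nu}$. We call $\nu$ \emph{dominant} if
\[
y_1>\dots>y_k>0,\qquad x_1>\dots>x_{l-1}>|x_l|,
\]
with $x_l>0$ in addition when $m$ is odd. The $E_\nu$ with $\nu$ dominant are orthonormal. For even $m$, let $\sigma$ be the map changing the sign of $x_l$.

\subsection{Typical Modules}

Call $\nu$ \emph{typical} if no $|x_i|$ equals any $|y_\mu|$. This always holds for spinorial highest weights. We need the quantum form of Kac's results on typical modules \cite{Kac}, and include an argument valid for all our values of $q$.

Suppose $\nu$ is typical and $L_\nu$ is finite-dimensional. Any weight with the same core is obtained from $\nu$ by signed permutations of the $x_i$ and of the $y_\mu$. Hence $[L_\nu]$ is a finite sum, supported on a Euclidean sphere, and
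\[
\ch L_\nu\prod_{\Phi_0^+}(1-e^{-\alpha})=e^{-\rho}[L_\nu]\prod_{\Phi_1^+}(1+e^{-\alpha}).
\]
For an even root $\alpha$, reduce all exponents modulo $\mathbb R\alpha$. The left side vanishes, and the resulting group ring is a domain, so the coefficients of $[L_\nu]$ sum to zero along each line parallel to $\alpha$. Such a line meets the sphere only in a point and its reflection. Thus $[L_\nu]$ is anti-invariant under $W$, and its highest term $\nu$ is dominant. For even $m$ and $x_l\neq0$ there is one other possible orbit, that of $\sigma\nu$. But $\nu-\sigma\nu$ is a multiple of the difference of two simple roots, so $\nu$ and $\sigma\nu$ are incomparable. Hence $[L_\nu]=E_\nu$.

A finite-dimensional weight module with this core has no composition factors other than $L_\nu$ and, for even $m$, $L_{\sigma\nu}$. By incomparability, each vector of either highest weight is singular and generates an irreducible submodule. The module is therefore completely reducible. In the integral case it follows that $P=L_\nu$ is projective in $\F$ and satisfies
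\begin{equation}\label{hom}
\dim\Hom(P,M)=\langle[P],[M]\rangle\qquad\text{for all }M\in\F .
\end{equation}
Call a projective module $P$ \emph{good} if $[P]$ is a finite combination of the $E_\nu$ and \eqref{hom} holds. Goodness is preserved by direct sums, by the functors $T_\theta$, and by removing a good direct summand. Two good modules with the same class have the same head, and so are isomorphic.

The quantum determinant of the weight vectors $v_{\delta_1},\dots,v_{\delta_k}$ is a singular vector in $V^{\otimes k}$ of weight $\sum\delta_\mu$. For irreducible $L\in\F$ and large $N$, the module $V^{\otimes kN}\otimes L$ therefore has a typical composition factor $L_\nu$. By adjunction, $L$ is a quotient of $V^{\otimes kN}\otimes L_\nu$.

Finally, any two dominant $\nu$ with $\nu-\rho$ integral are joined by unit steps through dominant weights. Each step has $\theta\neq0$, and for such $\theta$ the matrix of $T_\theta$ in the basis $E_\nu$ has non-negative entries. Translating one typical module along such a path produces a module whose class contains any prescribed typical $E_\nu$ with positive coefficient. We have proved:

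\begin{lemma}\label{typical}
Finite-dimensional weight modules with a typical core are completely reducible. This includes all those with spinorial weights. If $\nu$ is typical and dominant and $\nu-\rho$ is integral, then $L_\nu$ is a good projective module of class $E_\nu$. Every module in $\F$ is a quotient of a finite sum of modules $V^{\otimes d}\otimes L_\nu$ with such $\nu$.
\end{lemma}

\subsection{Translating the Characters}

By Lemma \ref{typical}, a core occurring in $\F$ is the core of a dominant weight. From now on we consider only such cores. They have $l-r$ entries equal to $1$, $k-r$ entries equal to $-1$ and all other entries zero, with $\chi_0\neq-1$. The integer $r$, which lies between $0$ and $\min(l,k)$, is the \emph{atypicality}. A position $a$ is \emph{free} if $a>0$ and $\chi_a=0$. There are three types of core:
\[
\text{I: $m$ odd;}\qquad\text{II: $m$ even, $\chi_0=1$;}\qquad\text{III: $m$ even, $\chi_0=0$.}
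\]
A dominant $\nu$ of core $\chi$ is specified by the set $S$ of $r$ free positions occupied by both an $|x_i|$ and a $y_\mu$, together with the sign of $x_l$ in type III. We write $E_\nu$ as the monomial $t_S=\prod_{a\in S}t_a$, or in type III as $\ee_\pm t_S$.

Since $E_\nu$ vanishes on the walls and changes sign under reflections, the description of $T_\theta$ gives the following rules.
\begin{itemize}
\item[(T1)] Let $a>0$, let exactly one of $a,a+1$ be free, and choose $\theta=\pm(a+\hf)$ so that $\pm(\chi_a-\chi_{a+1})=1$. Then $T_\theta$ interchanges $a$ and $a+1$, both in the core and in the variables.
\item[(T2)] If $\chi_a=1$ and $\chi_{a+1}=-1$, then $T_{a+1/2}$ makes both entries zero. It multiplies the class by $t_a+t_{a+1}$ if $a>0$, and by $(\ee_++\ee_-)t_1$ if $a=0$.
\item[(T3)] If $a$ and $a+1$ are free, then $T_{\pm(a+1/2)}$ deletes $t_a$ or $t_{a+1}$ from a monomial containing exactly one of them, and kills the other monomials.
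\item[(T4)] In type I, $T_0$ replaces $t_{1/2}$ by $-t_{1/2}$ if $\hf$ is free, and is zero otherwise. Indeed $\gamma=0$ contributes $E_\nu$, and each coordinate equal to $\hf$ contributes $-E_\nu$.
\item[(T5)] In type II with $1$ free, $T_{1/2}$ moves the entry $\chi_0$ to position $1$, sets $t_1=0$ and multiplies by $\ee_++\ee_-$. In the reverse direction $T_{-1/2}$ sends $\ee_\pm t_S$ to $t_S$.
\end{itemize}

\subsection{Translating the Invariants}

For every $M\in\F$ we have
\begin{equation}\label{cop}
p_j|_{V\otimes M}=1\otimes p_j|_M+(q^j-q^{-j})(Y^j-Y^{-j}).
\end{equation}
To see this, first take $M=M_\nu$ with $\nu$ in general position. Then $V\otimes M_\nu=\bigoplus M_{\nu+\gamma}$, and on each summand \eqref{cop} reads $\sfc_{\theta+1/2}(j)-\sfc_{\theta-1/2}(j)=(q^j-q^{-j})\sfs_\theta(j)$, which is true. The identity follows for $M=V^{\otimes d}\otimes M_\nu$, first in general position and then for all $\nu$ by continuity. It passes to sums and quotients, so Lemma \ref{typical} finishes the proof. In terms of \eqref{Gp} it says
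\begin{equation}\label{copG}
G(u)|_{V\otimes M}=G(u)|_M\,\frac{(u-Y)^2(u-q^2Y^{-1})(u-q^{-2}Y^{-1})}{(u-Y^{-1})^2(u-q^2Y)(u-q^{-2}Y)}.
\end{equation}

Fix $\theta$. On $T_\theta M$ write $Y=q^{2\theta}(1+X)$, so that $X$ is nilpotent, and introduce the local coordinate $v$ by $u=q^{2\theta}(1+v)$. Extend maps on $T_\theta M$ by zero to $V\otimes M$, and put $\tau_s=\trq X^s$ for $s\geq0$. Each $\tau_s$ is a polynomial in the $C_j$ acting on $M$. On $M$ the series $\cC(u)$ is a rational function, and
\begin{equation}\label{polar}
(1+v)^{-1}\cC(u)=\sum_{s\geq0}\tau_sv^{-s-1}+(\text{terms regular at }v=0).
\end{equation}

Suppose $M\in\F_\chi$ and $\cC_\chi$ has a pole of order $c\geq1$ at $q^{2\theta}$. Then $\tau_{c-1}$ is invertible and $\tau_s$ is nilpotent for $s\geq c$. Consequently the matrix $(\tau_{s+t})_{0\leq s,t<c}$, whose entries commute, is invertible. For $\phi_t\in\Hom(M',M)$ we have
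\[
\trq\Bigl(X^s\sum_{t<c}X^t\,T_\theta\phi_t\Bigr)=\sum_{t<c}\tau_{s+t}\phi_t,
\]
so these traces determine the $\phi_t$. Moreover, if $\varphi$ is a polynomial whose coefficients are invariants and $\varphi(v)\cC(u)$ is regular at $v=0$, then taking residues in \eqref{polar} gives $\trq(X^s\varphi(X))=0$ for all $s$. This proves the lemma on which the construction rests.

\begin{lemma}\label{key}
Suppose $\cC_\chi$ has a pole of order $c\geq1$ at $q^{2\theta}$. For $M,M'\in\F_\chi$ the map
\[
\Hom(M',M)^c\to\Hom(T_\theta M',T_\theta M),\qquad(\phi_t)\mapsto\sum_{t<c}X^t\,T_\theta\phi_t,
\]
is injective. If $\dim\End T_\theta M=c\dim\End M$, it is bijective for $M'=M$. In that case $\varphi(X)=0$ for every polynomial $\varphi$ as above with $\varphi(v)\cC(u)|_M$ regular at $v=0$.
\end{lemma}

We say that the invariants have \emph{standard form} on $M\in\F_\chi$ if
\begin{equation}\label{standard}
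\boxed{\;p_j=\sum_a\chi_a\sfc_a(j)+j\sum_{a\text{ free}}\sfs_a(j)\,\xi_a\qquad(j\geq1)\;}
\end{equation}
for commuting endomorphisms $\xi_a$ of square zero, almost all of them zero. We put $\xi_a=0$ at the other positions. By \eqref{Gp}, standard form gives
\begin{equation}\label{product}
G(u)=G_\chi(u)\prod_{a\text{ free}}\bigl(1+\xi_ag_a(u)\bigr),\qquad
g_a(u)=\sum_\pm\left(\frac{q^{\pm(2a+1)}}{u-q^{\pm(2a+1)}}-\frac{q^{\pm(2a-1)}}{u-q^{\pm(2a-1)}}\right).
\end{equation}
Write $\sim$ for equality up to an invertible power series in $v$. For $\theta=\pm(a+\hf)$, equations \eqref{Gchi} and \eqref{product} give
\begin{equation}\label{local}
f(u)G(u)\sim v^{-c}\Bigl(1+\frac{\xi_a}v\Bigr)\Bigl(1-\frac{\xi_{a+1}}v\Bigr),\qquad
c=\begin{cases}\pm(\chi_a-\chi_{a+1}),&a>0,\\ 2\chi_0-\chi_1-1,&\theta=\hf.\end{cases}
\end{equation}
We shall not need this formula for $\theta=-\hf$.

If $X^2=0$, the nilpotent part of the last term of \eqref{cop} is $jX(\sfs_{\theta+1/2}(j)-\sfs_{\theta-1/2}(j))$. Passing from $M$ to $T_\theta M$ then changes the coefficients in \eqref{standard} by
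\begin{equation}\label{rule}
\begin{aligned}
&\xi_a\mapsto\xi_a-X,\quad\xi_{a+1}\mapsto\xi_{a+1}+X&&\text{for }\theta=\pm(a+\hf),\\
&\xi_{1/2}\mapsto\xi_{1/2}+2X&&\text{for }\theta=0.
\end{aligned}
\end{equation}
There is no change at position $0$, since $\sfs_0=0$.

\section{Construction of the Projective Modules}

\subsection{Cap Diagrams}

The \emph{sites} of $\chi$ are its free positions, together with $0$ in type III. A \emph{diagram} $D$ consists of $r$ non-crossing caps joining $2r$ distinct sites. The remaining sites are \emph{vacant}, and no vacant site may lie under a cap. Each cap is plain or dotted. A dot is allowed only on a cap which lies under no other cap, has no vacant site to its left, and does not begin at $0$. In type III a diagram with $0$ vacant also carries a sign, and the two choices are written $D^\pm$.

For a cap $(a,b)$ with $a<b$, put $\epsilon=1$ if it is plain and $\epsilon=-1$ if it is dotted. With $t_0=0$, set
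\[
\psi_D=\prod_{\text{caps}}(t_b+\epsilon t_a).
\]
Let $\Psi_D=\psi_D$ in types I and II. In type III let $\Psi_{D^\pm}=\ee_\pm\psi_D$ for signed diagrams and $\Psi_D=(\ee_++\ee_-)\psi_D$ for the others. In every case $\langle\Psi_D,\Psi_D\rangle=2^r$, and $\Psi_D$ determines $D$.

Let $B_D=\C[\eta_1,\dots,\eta_r]/(\eta_1^2,\dots,\eta_r^2)$, with one generator for each cap. At free positions define
\begin{equation}\label{xi}
\boxed{\;\xi_b=\eta,\quad\xi_a=-\epsilon\eta\quad\text{for the cap $(a,b)$ with generator $\eta$;}\qquad\xi_a=0\quad\text{for vacant }a.\;}
\end{equation}
We say that a good projective module $P$ \emph{realises} $D$ if $[P]=\Psi_D$ and $\End P\cong B_D$, with the invariants in standard form given by \eqref{xi}. Such a module is indecomposable and unique up to isomorphism. The sequences $j\sfs_a(j)$ with $a>0$ are linearly independent, so \eqref{standard} determines the $\xi_a$ and hence the identification of $\End P$ with $B_D$. Our aim is to realise every diagram.

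\subsection{Four Elementary Steps}

Suppose $P$ realises $D$. In each application of Lemma \ref{key} below, the dimension hypothesis follows from \eqref{hom} and the rules (T1)--(T5).

\underline{Step 1: moving the core.}
In the situation of (T1) we have $c=1$, and one of $\xi_a,\xi_{a+1}$ is zero. With $\zeta=\xi_a-\xi_{a+1}$, formula \eqref{local} reads $fG\sim(v-\zeta)^{-1}$. Lemma \ref{key} gives $\End T_\theta P=B_D$ and $X=\zeta$. By \eqref{rule}, $\xi_a$ and $\xi_{a+1}$ are interchanged. Hence $T_\theta P$ realises the same diagram on the new sites. This step can be made in either direction.

\underline{Step 2: adding a plain cap.}
In the situation of (T2) we have $fG\sim v^{-2}$, also when $a=0$. Lemma \ref{key} gives $\End T_\theta P=B_D[X]/(X^2)$. By \eqref{rule}, $T_\theta P$ realises $D$ with an extra plain cap $(a,a+1)$, whose generator is $X$.

\underline{Step 3: adding a dot in type I.}
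Let $\hf$ be free, take $\theta=0$, and write $\xi=\xi_{1/2}$. We have $q^\kappa G_\chi(1)=1$, and $g_a(1)=0$ for $a>\hf$, while $g_{1/2}=-2/v-1+O(v)$. Thus \eqref{CG} gives
\[
(1+v)^{-1}\cC(u)=\frac1{2v}\Bigl\{1+h(v)\Bigl(1-\frac{2\xi}v\Bigr)\Bigr\}+(\text{regular terms}),
\]
where $h$ is regular and $h(0)=1-\xi$. The polar part has the form $(1+\xi\zeta)v^{-1}-\xi v^{-2}$ with $\zeta\in B_D$. So $c=1$, and $(v+\xi)\cC(u)$ is regular. Lemma \ref{key} gives $\End T_0P=B_D$ and
\begin{equation}\label{X0}
X=-\xi_{1/2}.
\end{equation}
By \eqref{rule} and (T4), both $\xi_{1/2}$ and $t_{1/2}$ change sign. If $D$ has a plain cap beginning at $\hf$, then $T_0P$ realises the diagram in which that cap is dotted.

\underline{Step 4: adding a dot in type II.}
Suppose $D$ has a plain cap joining the positions $1$ and $2$, with generator $\eta$, and write $\Psi_D=(t_2+t_1)\psi$. Put $Q=T_{1/2}P$, so that $[Q]=(\ee_++\ee_-)t_2\psi$. Here \eqref{local} reads $fG\sim(v-\eta)^{-1}$. Therefore $\End Q=B_D$ and $X=\eta$. The invariants have standard form on $Q$, with $\xi_1=0$ and all other $\xi_a$ unchanged.

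Let $L$ be the head of $P$. Lemma \ref{key} shows that $T_{1/2}L\neq0$, whence
\[
\Hom(T_{-1/2}Q,L)=\Hom(T_{1/2}P,T_{1/2}L)\neq0.
\]
Thus $T_{-1/2}Q=P\oplus P'$ with $P'$ good. By (T5) this sum has class $2t_2\psi$, so $[P']=(t_2-t_1)\psi$. Then $[T_{1/2}P']=[Q]$, and so $T_{1/2}P'\cong Q$. Lemma \ref{key} now identifies $\End P'$ with $\End Q=B_D$.

It remains to find the element $X'\in B_D$ by which $X$ acts on $T_{1/2}P'$. Expand \eqref{copG} at $u=q^3(1+v)$. There $G|_Q\sim(v+\eta)^{-1}$ by \eqref{local}, and the fraction in \eqref{copG} is $\sim(v-X')^{-1}$. Hence
\[
G(u)|_{P'}\sim\frac{v-X'}{v+\eta}=1-\frac{X'+\eta}{v+\eta}.
\]
But $T_{3/2}P'=0$ by (T3), so this function is regular by \eqref{polar}. That forces $X'=-\eta$. Reading \eqref{rule} backwards, we find standard form on $P'$ with $\xi_1=\xi_2=\eta$ and the other $\xi_a$ unchanged. Thus $P'$ realises $D$ with the cap $(1,2)$ dotted.

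\subsection{Completing the List}

In this subsection and in Section 6 we number the free positions $1,2,3,\dots$ in increasing order, and use these numbers as subscripts. The site $0$ keeps its name. For $i\geq1$, let $\iota_iD$ be the diagram obtained by shifting the sites numbered $i$ and above two places to the right, and joining the new sites $i,i+1$ by a plain cap.

For $r\geq1$ exactly one diagram is not of the form $\iota_iD$. Indeed such a diagram has no nested caps, and each of its caps is dotted or begins at $0$. So it is the diagram $D^*$ whose caps join the first $2r$ sites in consecutive pairs, all dotted except for a cap beginning at $0$.

Every diagram can now be realised by induction on $r$, the case $r=0$ being Lemma \ref{typical}. By Step 1 we may move the non-zero entries of $\chi$ at positive positions as far to the right as we wish. Step 2 then realises each $\iota_iD$. In types I and II we obtain $D^*$ by dotting its first cap with Step 3 or Step 4. In type III we obtain it from a diagram of type II by Step 2 with $a=0$. Denote the module realising $D$ by $P_D$.

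To see that no projective module has been missed, we show by induction that the $\psi_D$ span the squarefree polynomials of degree $r$. By the inductive hypothesis, the diagrams $\iota_iD$ supply all $(t_i+t_{i+1})t_S$ with $|S|=r-1$ and $i,i+1\notin S$. Modulo these, any two monomials agree up to sign, while $\psi_{D^*}$ is a power of $2$ times a monomial. This proves the assertion.

Let $L\in\F_\chi$ be irreducible. By Lemma \ref{typical} it is a quotient of a good module $P\in\F_\chi$. In type III we may replace $L_\nu$ in that lemma by $L_\nu\oplus L_{\sigma\nu}$, which makes $[P]$ symmetric in $\ee_+$ and $\ee_-$. Then $[P]$ is a combination of the $\Psi_D$. Since $\langle[P],[L]\rangle\neq0$, some $\langle\Psi_D,[L]\rangle$ is non-zero, and $P_D$ is the projective cover of $L$.

Pairing with the irreducible modules also shows that the $\Psi_D$ are linearly independent. Hence the $\psi_D$, with each pair $D^\pm$ counted once, form a basis of the squarefree polynomials of degree $r$. Since \eqref{standard} expresses each $\xi_a$ on $P_D$ as a linear combination of $1$ and the $p_j$, we have the following result.

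\begin{theorem}\label{proj}
The modules $P_D$ form a complete list of pairwise non-isomorphic indecomposable projective modules in $\F_\chi$. The module $P_D$ has class $\Psi_D$, and the invariants act on it by \eqref{standard} and \eqref{xi}. The $C_j$ generate the whole algebra
\[
\End P_D\cong\C[\eta_1,\dots,\eta_r]/(\eta_1^2,\dots,\eta_r^2).
\]
\end{theorem}

The linear relations among the $\xi_a$ determine $D$ apart from its sign. So although infinitely many irreducible modules share the same eigenvalues when $r>0$, the $C_j$ distinguish their projective covers, except for the pairs $D^\pm$.

\section{Finding the Action on an Arbitrary Module}

Any $M\in\F_\chi$ is a quotient of a finite direct sum $P$ of modules $P_D$. The invariants have standard form on $P$, and any product of $r+1$ of the $\xi_a$ vanishes there. By linear independence of the sequences $j\sfs_a(j)$, each $\xi_a$ on $P$ is a linear combination of $1$ and the $p_j$. It therefore descends to $M$. The same independence shows that the $\xi_a$ on $M$ are unique, and that they commute with every homomorphism because the $p_j$ do. Combining \eqref{CG} and \eqref{product} gives our main formula.

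\begin{theorem}\label{main}
Let $m>2$, let $n\geq2$ be even, and suppose $q$ is not a root of unity. Let $M\in\F_\chi$, where $\chi$ has atypicality $r$. There are unique endomorphisms $\xi_a$ of $M$, indexed by the free positions and almost all zero, for which \eqref{standard} holds. They are polynomials in the $C_j$, commute with all homomorphisms, and satisfy
\[
\xi_a^2=0,\qquad\xi_{a_0}\xi_{a_1}\cdots\xi_{a_r}=0 .
\]
The invariant $C_j$ acts on $M$ as the coefficient of $u^0$ in the expansion at infinity of
\[
\left(\frac{q^{-\kappa}u-1}{q-q^{-1}}\right)^{j}
\left[\frac{u^2}{u^2-1}+\frac{q^\kappa f(u)\,G_\chi(u)\prod_a\bigl(1+\xi_ag_a(u)\bigr)-q^{-\kappa}}{q-q^{-1}}\right],
\]
with $f$, $G_\chi$ and $g_a$ given by \eqref{w}, \eqref{Gchi} and \eqref{product}. On a finite-dimensional weight module with spinorial weights and core $\chi$, the same formula holds with all $\xi_a=0$.
\end{theorem}

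On an irreducible module the $\xi_a$ vanish, and this is the eigenvalue formula of \cite{Dancer,DGL}. For a first example beyond it, take $U_q[osp(3|2)]$ and $\chi=0$. The diagrams are the dotted cap $(\hf,\frac32)$ and the plain caps $(a,a+1)$. On their projective modules $p_j$ acts as $j(\sfs_{3/2}(j)+\sfs_{1/2}(j))\eta$ and $j(\sfs_{a+1}(j)-\sfs_a(j))\eta$ respectively.

We turn to Jordan blocks. The nilpotent part of any polynomial in the $C_j$ lies in the ideal generated by the $\xi_a$, so its $(r+1)$th power vanishes. On $P_D$ the nilpotent part of $p_1$ is a linear form in the generators. The cap $(a,b)$ has coefficient
\[
\sfs_b(1)-\epsilon\,\sfs_a(1)=(q^{b-\epsilon a}-q^{\epsilon a-b})(q^{b+\epsilon a}+q^{-b-\epsilon a})\neq0,
\]
so the $r$th power of this form is non-zero.

The operator $R^TR$ obeys a bound independent of $r$. Apply \eqref{standard} to both $M$ and $T_\theta M$. By \eqref{cop}, the sequence $(q^j-q^{-j})(Y^j-Y^{-j})$ on $T_\theta M$ is a sum of exponentials in $j$ whose coefficients have degree at most one in $j$. For $\theta\neq0$ the coefficient of $q^{(2|\theta|+1)j}$ is $\pm(1+X)^{\pm j}$, so $X^2=0$. For $\theta=0$ the same conclusion holds on each $T_0P_D$ by \eqref{X0} and (T4), and it passes to quotients. Step 2 shows that $X$ can be non-zero. To summarise:

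\begin{theorem}\label{jordan}
On a module of atypicality $r$, every polynomial in the $C_j$ has Jordan blocks of size at most $r+1$. The invariant $C_1$ has a block of size $r+1$ on every indecomposable projective module of atypicality $r$. The largest size occurring in $\F$ is therefore $\min(\lfloor m/2\rfloor,n/2)+1$. For every $M\in\F$, the operator $R^TR$ on $V\otimes M$ has Jordan blocks of size at most $2$, and size $2$ occurs for some $M$.
\end{theorem}

\section{A Closer Look at the Centre}

Two questions remain: whether the $\xi_a$ satisfy further relations, and whether any other operators commute with all homomorphisms. The \emph{centre} of $\F_\chi$ is the algebra of natural endomorphisms of its identity functor. Its elements correspond to the families $z=(z_D)\in\prod_DB_D$ which commute with all homomorphisms between the $P_D$. We call such families \emph{natural}.

Let $\cB_r$ be the algebra of formal, possibly infinite, sums $F=\sum_{|S|\leq r}F_S\,\xi_S$, where $\xi_S=\prod_{i\in S}\xi_i$. Squares of the variables and monomials of degree above $r$ are zero in $\cB_r$. Each such series gives a natural family. Let $\omega_D=\eta_1\cdots\eta_r\in B_D$. We call a family \emph{skew} if it is zero on unsigned diagrams and $z_{D^\pm}=\pm\lambda_D\omega_D$ for scalars $\lambda_D$. Outside type III the only skew family is zero.

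\subsection{Determining the Natural Families}

We prove by induction on $r$ that every natural family is uniquely the sum of a series in $\cB_r$ and a skew family. For $r=0$ this follows from Lemma \ref{typical}, so let $r\geq1$.

\underline{The top degree.}
If $F$ is homogeneous of degree $r$, its value in $B_D$ is $\omega_D$ times the value of the functional $t_S\mapsto F_S$ on $\prod(t_b-\epsilon t_a)$. The two ends of a cap have numbers of opposite parity. So, up to sign, these products are obtained from the basis $\psi_D$ by the substitution $t_i\mapsto(-1)^it_i$, and they too form a basis. Hence every family with all $z_D\in\C\omega_D$ is uniquely a homogeneous series of degree $r$ plus a skew family.

\underline{Removing a cap.}
For $D$ with $r-1$ caps we have $B_{\iota_iD}=B_D[\eta]/(\eta^2)$. Given a natural family $z$, define families $J_i$ and $K_i$ by
\[
z_{\iota_iD}=(J_i)_D+\eta\,(K_i)_D .
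\]
The functors of Step 1 are bijective on homomorphisms between the $P_D$, by Lemma \ref{key} and \eqref{hom}, so they preserve the set of natural families. For a given $i$ we may thus assume that the sites $i,i+1$ are adjacent positions, and that $P_{\iota_iD}=T_\theta P_D$ as in Step 2. Now $z$ commutes with $T_\theta\phi$ for every homomorphism $\phi$. By the injectivity in Lemma \ref{key}, $J_i$ and $K_i$ are natural, and the inductive hypothesis applies to them.

When $z$ is a series $F$, the coefficient $(J_i)_S$ equals $F_S$ whenever $|S|<r$ and $i>\max S$. Suppose a series plus a skew family is zero. Comparing $D^+$ with $D^-$ shows that the skew family vanishes. The coefficients $F_S$ with $|S|<r$ then vanish by induction, and those of top degree vanish by the first paragraph. This proves uniqueness.

\underline{Comparing two diagrams.}
Let $\partial_i$ be the operation (T3) at the sites $i,i+1$, followed by renumbering. Let $D'$ have $r$ caps. Suppose that $\partial_i\Psi_{D'}=\Psi_D$, or that $\partial_i\Psi_{D'}=\Psi_{D^+}+\Psi_{D^-}$ and $D$ is one of $D^\pm$. There are no non-zero homomorphisms between $P_{D^+}$ and $P_{D^-}$, by \eqref{hom}. So in either case
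\[
\Hom(P_{\iota_iD},P_{D'})\cong\Hom(P_D,T_{-\theta}P_{D'})
\]
is free of rank one over $B_D$. The actions of $B_{\iota_iD}$ and $B_{D'}$ on this space commute with $B_D$, and so define algebra maps
\[
\pi:B_{\iota_iD}\to B_D,\qquad\pi':B_{D'}\to B_D .
\]
The map $\pi$ is the identity on $B_D$. Every natural family, and in particular each $\xi_s$, satisfies $\pi(z_{\iota_iD})=\pi'(z_{D'})$. We use this comparison three times.

First take $D'=\iota_{i+1}D$, for which $\partial_i\Psi_{D'}=\Psi_D$. Let $\zeta$ be the element $\xi_i$ of $B_D$. The triple $(\xi_i,\xi_{i+1},\xi_{i+2})$ equals $(-\eta,\eta,\zeta)$ in $B_{\iota_iD}$ and $(\zeta,-\eta,\eta)$ in $B_{D'}$, and the other $\xi_s$ agree. It follows that $\pi(\eta)=-\zeta$, that $\pi'(\eta)=\zeta$, and that $\pi'$ is the identity on $B_D$. Therefore
\begin{equation}\label{adjacent}
J_i-\xi_iK_i=J_{i+1}+\xi_iK_{i+1}.
\end{equation}
As $\xi_i$ kills skew families, all the $J_i$ have the same skew part.

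Next let $D^\pm$ be signed diagrams with $r-1$ caps. Form $D'$ from the cap $(0,1)$, a vacant site $2$, and the caps of $D^\pm$ shifted two places. Then $\partial_1\Psi_{D'}=\Psi_{D^+}+\Psi_{D^-}$. For either sign $\pi(\eta)=\pi'(\xi_2)=0$, and the map $\pi'$ is the same for both signs. Thus $(J_1)_{D^+}=\pi'(z_{D'})=(J_1)_{D^-}$. Hence no $J_i$ has a skew part.

\underline{The lower degrees.}
By \eqref{adjacent}, the coefficient $(J_i)_S$ is independent of $i$ for $i>\max S$. Subtract from $z$ the series of degree less than $r$ with these coefficients. We may then assume that
\begin{equation}\label{far}
(J_i)_S=0\qquad\text{whenever }i>\max S.
\end{equation}
If $r\geq2$, let $D$ have $r-2$ caps and let $s\geq i$. Evaluate $z$ on $\iota_i\iota_sD=\iota_{s+2}\iota_iD$, and set the generator of the right-hand inserted cap equal to zero. This removes the skew part of $K_i$. By uniqueness in atypicality $r-2$, the two evaluations give an identity in $\cB_{r-2}[\eta]/(\eta^2)$:
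\[
(J_i+\eta K_i)(\xi_1,\dots,\xi_{s-1},0,0,\xi_s,\dots)=J_{s+2}(\xi_1,\dots,\xi_{i-1},-\eta,\eta,\xi_i,\dots).
\]
By \eqref{far}, each monomial on the right involves a variable numbered at least $s$. Since $s$ is arbitrary, $(K_i)_S=0$ for all $|S|\leq r-2$.

For every $r\geq1$ we now have $(K_i)_D\in\C\omega_D$. So \eqref{adjacent} reduces to $J_i=J_{i+1}$, and \eqref{far} gives $J_i=0$. Thus $z_D\in\C\omega_D$ for every diagram $D\neq D^*$ with $r$ caps.

\underline{The diagram $D^*$.}
Number its caps from left to right, put $\eta_{r+1}=0$, and let $i$ be the right end of the $p$th cap. For $p<r$, the operation $\partial_i$ merges this cap and the next into one plain cap. For $p=r$ it deletes the last cap, leaving both empty signed diagrams in type III when $r=1$. The comparison therefore applies with $D'=D^*$.

The map $\pi'$ is onto and kills $\xi_i+\xi_{i+1}=\eta_p+\eta_{p+1}$. By dimension, this element generates its kernel. Also $\pi(z_{\iota_iD})=0$, because a product of $r$ nilpotent elements vanishes in $B_D$. Hence $z_{D^*}$ is a multiple of $\eta_p+\eta_{p+1}$, and is annihilated by $\eta_p-\eta_{p+1}$. As this holds for all $p$, it is annihilated by every $\eta_p$, and so lies in $\C\omega_{D^*}$. The result for the top degree completes the induction.

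\subsection{Realising the Skew Families}

Let $\chi$ be of type III. The $C_j$ act in the same way on $P_{D^+}$ and $P_{D^-}$, so other central elements are needed. Each central $z$ gives a natural family, whose skew part has coefficients $\lambda_D(z)$. We show that the functionals $\lambda_D$ are linearly independent on the span of the elements $z_N$ of (K3).

Put $\{t\}=q^t-q^{-t}$ and
\[
d(\nu)=\prod_{\alpha\in\Phi_0^+}\{(\nu,\alpha)\}\Big/\prod_{\alpha\in\Phi_1^+}\{(\nu,\alpha)\}.
\]
For even $m$, formula \eqref{w} can be rewritten as
\[
w_\gamma=(-1)^{[\gamma]}\,d(\nu+\gamma)/d(\nu).
\]
Indeed, let $t=(\nu,\gamma)$ and $e=(\gamma,\gamma)$. The factors with $\beta\neq\pm\gamma$ give $q^{-2(l-k-e)}$ times the part of this ratio belonging to the roots $\gamma-\beta$. The remaining factors give $(-1)^{[\gamma]}q^{2(l-k-e)}\{2t+e-1\}/\{2t\}$. The last fraction is $1$ when $e=1$, and is the part belonging to the root $2\gamma$ when $e=-1$.

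For central $z$ and a polynomial $\varphi$, the element $z'=\trq\bigl(\varphi(Y)\Delta(z)\bigr)$ is central by (K3). On $V\otimes M_\nu$ in general position, $\Delta(z)$ is a polynomial in $Y$. So (K4) gives
\begin{equation}\label{dz}
d(\nu)z'(\nu)=\sum_\gamma(-1)^{[\gamma]}\varphi(Y_\gamma)\,d(\nu+\gamma)z(\nu+\gamma).
\end{equation}
Suppose $d(\nu)z(\nu)$ extends to an entire function, anti-invariant under $W$. Then the same is true for $z'$, and \eqref{dz} holds everywhere. Using this extension, put $\tilde z=\sum(-1)^{[\nu]}d(\nu)z(\nu)e^\nu$, summed over integral $\nu$.

Let $P$ be good. By interpolation, choose $\varphi$ so that $\varphi(Y)$ projects $V\otimes P$ onto $T_\theta P$, and so that $\varphi(Y_\gamma)=\delta_{\theta,\theta(\nu,\gamma)}$ for all $\nu$ in the support of $[P]$. Then
\begin{equation}\label{step}
\trq\bigl(z|_{T_\theta P}\bigr)=z'|_P,\qquad\langle[T_\theta P],\tilde z\rangle=\langle[P],\tilde z'\rangle .
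\end{equation}

The modules $P_{D^+}$ and $P_{D^-}$ are obtained from typical modules $L_\nu$ and $L_{\sigma\nu}$ by the same sequence of Steps 1 and 2. Taking $\trq$ once for each step gives a linear functional $\tau$ on $B_D$. It is the same for both signs, since the traces $\tau_s$ are determined by \eqref{polar} and \eqref{product}. Also $d(\nu)=d(\sigma\nu)$ is finite and non-zero. Iterating \eqref{step} gives $\tau(z_{D^\pm})=(-1)^{[\nu]}d(\nu)^{-1}\langle\Psi_{D^\pm},\tilde z\rangle$, and hence
\begin{equation}\label{lambda}
2\tau(\omega_D)\,\lambda_D(z)=(-1)^{[\nu]}d(\nu)^{-1}\langle\Psi_{D^+}-\Psi_{D^-},\tilde z\rangle .
\end{equation}

Now take $z=z_N$ with $N=L_{\nu'}$ typical. By (K3) and Lemma \ref{typical},
\[
d(\nu)z_N(\nu)=\pm\sum_{w\in W}\sgn(w)q^{2(w\nu,\nu')},
\]
which is entire and anti-invariant. For a finite anti-invariant sum $\Psi=\sum b_\nu e^\nu$ we obtain
\[
\langle\Psi,\tilde z_N\rangle=\pm\sum(-1)^{[\nu]}b_\nu\,q^{2(\nu,\nu')}.
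\]
The typical dominant $\nu'$ include arbitrarily large boxes of lattice points, and $q$ is not a root of unity. So this expression vanishes for all $N$ only if $\Psi=0$. The differences $\Psi_{D^+}-\Psi_{D^-}$ are linearly independent, and therefore so are the $\lambda_D$, by \eqref{lambda}.

On any finite set of diagrams we can now match a prescribed skew family by a combination of the $z_N$, up to a series in $\cB_r$. On those diagrams the series agrees with a polynomial in the $C_j$, by Theorem \ref{main}. In particular every skew family is natural. Since polynomials in the $C_j$ also project a module onto its components in the various $\F_\chi$, we reach the following conclusion.

\begin{theorem}\label{centre}
Let $\chi$ have atypicality $r$. The algebra $\cB_r$ acts faithfully on $\F_\chi$, so the operators $\xi_a$ obey no relations valid throughout $\F_\chi$ beyond those of Theorem \ref{main}. In types I and II the centre of $\F_\chi$ equals $\cB_r$. In type III it is the direct sum of $\cB_r$ and the space of all skew families.

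Every natural endomorphism of the identity functor of $\F$ agrees, on any given module, with a central element of $U_q[osp(m|n)]$. This element can be taken to be a polynomial in the $C_j$ if $m$ is odd, and a polynomial in the $C_j$ and the $z_N$ if $m$ is even.
\end{theorem}

\section{Conclusion}

The eigenvalue formula of \cite{Dancer,DGL} contains more information than its statement suggests. The orders of its poles, combined with character calculations, determine the action of the Casimir invariants on every module in $\F$. That action gives the endomorphism algebras of the indecomposable projective modules and, with the extra invariants required for even $m$, the centre of the category.

We have kept the range $m>2$ of \cite{Dancer}, and have labelled projective modules by their characters rather than by highest weights. Infinite-dimensional modules and roots of unity are not covered. There the generating function can have poles of higher order, and we would not expect operators of square zero to suffice.

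\end{document}
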